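\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PGaU}{\mathrm{P\Gamma U}}

\title{Twisted unitary graphs and a short classification of a family of
symmetric graphs with complete quotients}
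\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $G$-symmetric if the group $G$ of automorphisms is transitive on
its vertices and on its arcs. Giulietti, Marcugini, Pambianco and Zhou
classified, for $G$ almost simple, the $G$-symmetric almost multicovers of
complete graphs whose associated design is a nontrivial linear space. We give
a short proof that needs no computer. The unitary case is read off from two
invariants of a pair of flags of the Hermitian unital, and the case $G=A_7$
from the triples of a set of seven letters. The proof also shows that the
published list omits a family of groups and graphs, which first appears for
$\PSU(3,8)$. We prove the classification with this family included.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the classification
theorem of Giulietti, Marcugini, Pambianco and Zhou \cite[Theorem 1]{GMPZ}.
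That theorem is not quite true as printed. Under the same hypotheses we prove
its full conclusion for all groups outside one explicit family. For the groups
in this family the printed conclusion fails, and we determine their graphs too.

All graphs and groups are finite. An \emph{arc} is an ordered pair of adjacent
vertices, and $\Ga$ is \emph{$G$-symmetric} if $G\le\Aut(\Ga)$ is transitive on
vertices and on arcs. Let $\BB$ be a nontrivial $G$-invariant partition of the
vertex set. In the \emph{quotient graph} $\Ga_\BB$, two blocks of $\BB$ are
adjacent when some edge of $\Ga$ joins them. If $\Ga_\BB$ has an edge, then by
arc-transitivity no block contains an edge. We call $\Ga$ an \emph{almost
multicover} of $\Ga_\BB$ if, for adjacent blocks $B$ and $C$, exactly one
vertex of $B$ has no neighbour in $C$.

Suppose that $\Ga$ is an almost multicover of a complete graph $\Ga_\BB$. For a
vertex $\alpha$, let $L(\alpha)$ be the set of blocks containing no neighbour
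of $\alpha$; it includes the block of $\alpha$. Zhou \cite{Zhou} introduced the
design $\DD(\Ga,\BB)$ whose points are the blocks and whose lines are the sets
$L(\alpha)$. It is a \emph{nontrivial linear space} if any two points are on
exactly one line, there is more than one line, and lines have at least three
points. The graphs for which lines have two points were found in
\cite{GP,Zhou}, those for which the design is not a linear space in
\cite{FFXZ}, and those with a nontrivial linear space and an affine group in
\cite{CFZ}. The remaining case, where $G$ is almost simple, is the subject of
\cite{GMPZ}.

A \emph{flag} of a linear space is an incident point-line pair. We call flags
$(\sigma,L)$ and $(\tau,N)$ \emph{opposite} if $\sigma\notin N$ and
$\tau\notin L$. The graphs $\Ga^{+}(P;d,q)$ and $\Ga^{\simeq}(P;d,q)$ have the
flags of $\PG(d-1,q)$ as vertices, and join two opposite flags when their lines
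meet or are skew, respectively. The unitary graphs $\Ga_{r,\lambda}(q)$, the
twisted unitary graphs $\tGa_{r,\lambda}(q)$ and the twisted subgroups of
$\PGaU(3,q)$ are defined in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $\Ga$ be a $G$-symmetric graph with $G$ almost simple, and let $\BB$ be a
nontrivial $G$-invariant partition with blocks of size at least $3$. Assume
that $\Ga_\BB$ is complete, that $\Ga$ is an almost multicover of it, and that
$\DD(\Ga,\BB)$ is a nontrivial linear space. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $\PSL(d,q)\unlhd G\le\PGaL(d,q)$ with $d\ge3$, and
$\Ga\cong\Ga^{+}(P;d,q)$ or $\Ga^{\simeq}(P;d,q)$.
\item[\rm(b)] $\PGU(3,q)\unlhd G\le\PGaU(3,q)$ with $q>2$, and
$\Ga\cong\Ga_{r,\lambda}(q)$ for some $r$ and $\lambda$.
\item[\rm(b$'$)] $q=p^e$ with $p\equiv2\pmod3$ prime and $e\equiv3\pmod6$, $G$
is a twisted subgroup of $\PGaU(3,q)$, and $\Ga\cong\Ga_{r,\lambda}(q)$ or
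$\tGa_{r,\lambda}(q)$ for some $r$ and some $\lambda\in\F_q^*$.
\item[\rm(c)] $G=A_7$, and $\Ga$ is isomorphic to one of four graphs on the
$105$ flags of $\PG(3,2)$. Their (valency, diameter, girth) are $(24,2,3)$,
$(24,3,3)$, $(12,3,4)$ and $(12,3,3)$.
\end{itemize}
\end{theorem}

The statement in \cite{GMPZ} lists (a), (b) and (c). Case (b$'$) is lost in
Section~2 of that paper, where it is asserted that a group strictly above
$\PSU(3,q)$ in $\PGaU(3,q)$ must contain $\PGU(3,q)$. By
Theorem~\ref{thm:char} below, every twisted subgroup occurs in
Theorem~\ref{thm:main}, and none contains $\PGU(3,q)$.

As in \cite{GMPZ}, we view $\Ga$ as a flag graph in the sense of \cite{Zhou}
and go through Kantor's list \cite{Kantor} of doubly point-transitive linear
spaces. This list, which rests on the classification of finite simple groups,
is the only deep result we quote. The simplification is in the two substantial
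cases. For the unitary groups, a normal form for a pair of opposite flags
(Section~\ref{sec:char}) replaces the calculations of stabilizers, valencies
and arc-reversing elements in \cite{GMPZ}. For $A_7$, a few permutations of
seven letters (Section~\ref{sec:proof}) replace the \textsc{Magma} computations
of the orbits, diameters and girths. Section~\ref{sec:new} is not used in the
proof of Theorem~\ref{thm:main}. It shows that (b$'$) adds a new graph to the
list, and not only new groups.

The word ``twisted'' follows the twisted cross ratio graphs of Gardiner,
Praeger and Zhou \cite{GPZ}, in which squares play the role that cubes play
here. An analogous index $3$ appears for $\PSL(3,q)$ in \cite{FZZ}. Background
on permutation groups and unitals can be found in \cite{DM}.

\section{Definition of the unitary and twisted unitary graphs}\label{sec:def}

Let $q=p^e>2$ with $p$ prime. For $x\in\F_{q^2}$ write $\bar x=x^q$ and
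$x^\psi=x^p$. The group $U=\{x:x\bar x=1\}$ is cyclic of order $q+1$. We fix a
generator $\omega$ and write $U^3$ for the subgroup of cubes. Equip
$\F_{q^2}^3$ with the Hermitian form
\[
\beta\big((x,y,z),(x',y',z')\big)=-x\bar x'+y\bar z'+z\bar y'.
\]
The points of the \emph{Hermitian unital} $U_H(q)$ are the $q^3+1$
\emph{absolute points} $\la v\ra$ of $\PG(2,q^2)$, those with $\beta(v,v)=0$.
Every projective line through an absolute point $\sigma$, except the tangent
$\sigma^\perp$, has $q+1$ absolute points. These lines, identified with their
sets of absolute points, are the lines of $U_H(q)$.

A \emph{frame} is a basis $u=(u_0,u_1,u_2)$ with the same Gram matrix as the
standard basis. Thus frames, read as matrices, are the elements of $\GU(3,q)$,
and their determinants fill $U$. The group $\PGaU(3,q)$ is induced by the maps
$v\mapsto Mv^\theta$ with $M\in\GU(3,q)$ and $\theta\in\la\psi\ra$. The maps
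with $\theta=1$ induce $\PGU(3,q)$. Those which also have $\det M=1$ induce
$\PSU(3,q)$, whose index in $\PGU(3,q)$ is $|U/U^3|=\gcd(3,q+1)$.

A frame $u$ and a scalar $\mu\in\F_{q^2}^*$ give an ordered pair of opposite
flags of $U_H(q)$:
\[
P(u,\mu)=\Big(\big(\la u_1\ra,\ \la u_1,\,u_0+u_2\ra\big),\
\big(\la u_2\ra,\ \la u_2,\,u_0+\mu u_1\ra\big)\Big).
\]

\begin{definition}\label{def:graphs}
Let $r$ be a positive divisor of $2e$. Let $\lambda\in\F_{q^2}^*$ be such that
its $\la\psi^r\ra$-orbit contains $\bar\lambda$, and let $k$ be the length of
this orbit. Both graphs below have the flags of $U_H(q)$ as vertices.
\begin{itemize}
\item[(a)] The arcs of the \emph{unitary graph} $\Ga_{r,\lambda}(q)$ are the
pairs $P(u,\lambda^{p^{ir}})$, where $i\ge0$ and $u$ is any frame.
\item[(b)] Suppose that $3\mid q+1$, $r$ is even, $\lambda\in\F_q$ and
$3\mid k$. The arcs of the \emph{twisted unitary graph} $\tGa_{r,\lambda}(q)$
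are the pairs $P(u,\lambda^{p^{ir}})$, where $i\ge0$ and $\det u=\omega^i$.
\end{itemize}
A subgroup of $\PGaU(3,q)$ is \emph{twisted} if it is generated by $\PSU(3,q)$
and one map $v\mapsto Mv^{\psi^r}$, where $\det M\notin U^3$, $r$ is even and
$3r\mid 2e$.
\end{definition}

\begin{remark}
Part (a) is the definition in \cite[Section 2]{GMPZ}. There the two lines are
written as determinants, and the parameter is $\bar\lambda^{p^{ir}}$, which
runs through the same orbit. The normalization of $u$ as a frame is the one
used in \cite[Section 3]{GMPZ}; without it the parameter could be rescaled
freely. Both graphs are undirected by Lemma~\ref{lem:inv}(c) below. Twisted
subgroups exist exactly when $3\mid q+1$ and $3\mid e$, which is the condition
on $q$ in (b$'$).
\end{remark}

\section{Characterization of the unitary and twisted unitary graphs}
\label{sec:char}

We begin with the case of Zhou's flag graph construction
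\cite[Corollary 2.6]{Zhou} that we need; compare also
\cite[Lemma 2.9]{FFXZ}. Let $\DD$ be a nontrivial linear space. A \emph{marked
flag} $(\sigma,L,\tau)$ is a flag $(\sigma,L)$ together with a point
$\tau\notin L$. For $G\le\Aut(\DD)$, a graph on the flags of $\DD$ is a
\emph{$G$-flag graph} if $G$ is transitive on marked flags and the arcs form
one $G$-orbit of opposite pairs. In such a graph,
\begin{equation}\label{eq:star}
(\sigma,L)\text{ has a neighbour with point }\tau
\quad\Longleftrightarrow\quad\tau\notin L .
\end{equation}
Moreover $G$ is doubly transitive on points, since any two distinct points
extend to a marked flag.

\begin{lemma}\label{lem:flag}
Leaving aside almost simplicity, $(\Ga,G,\BB)$ satisfies the hypotheses of
Theorem~\ref{thm:main} if and only if, up to isomorphism, $\Ga$ is a $G$-flag
graph of a nontrivial linear space and $\BB$ partitions the flags according to
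their points.
\end{lemma}

\begin{proof}
Assume the hypotheses and let $B\in\BB$. Each other block lies in $L(\alpha)$
for exactly one $\alpha\in B$. As $\DD(\Ga,\BB)$ is a linear space,
$\alpha\mapsto L(\alpha)$ is therefore a bijection from $B$ to the lines
through $B$. So $\alpha\mapsto(B,L(\alpha))$ identifies vertices with flags,
compatibly with $G$; in particular $G$ is faithful on the linear space.
Adjacent flags are opposite by the definition of $L(\alpha)$. Every marked flag
$(B,L(\alpha),C)$ comes from an arc from $\alpha$ into $C$, so $G$ is
transitive on marked flags.

Conversely, take a $G$-flag graph of $\DD$. By \eqref{eq:star}, the only flag
at $\sigma$ with no neighbour at $\tau\ne\sigma$ is the one on the line
$\sigma\tau$, and $\DD(\Ga,\BB)\cong\DD$. Each point is on at least three
lines, since it is off some line and that line has at least three points.
\end{proof}

The unitary case rests on the following normal form.

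\begin{lemma}\label{lem:normal}
Every opposite pair $((\sigma,L),(\tau,N))$ of flags of $U_H(q)$ has the form
$P(u,\mu)$. The frame $u$ is determined by $(\sigma,L,\tau)$ up to a common
factor in $U$, and $\mu$ is unique.
\end{lemma}

\begin{proof}
Choose $v_1,v_2$ spanning $\sigma,\tau$ with $\beta(v_1,v_2)=1$. As the norm
$\F_{q^2}^*\to\F_q^*$ is onto, they extend to a frame $(v_0,v_1,v_2)$. Up to a
common factor in $U$, the frames with $\la u_1\ra=\sigma$ and $\la u_2\ra=\tau$
are
\[
u=(v_0,\ \bar a^{-1}v_1,\ av_2),\qquad a\in\F_{q^2}^*.
\]
The projective lines through $\sigma$, other than $\sigma\tau$ and the tangent
$\la v_1,v_0\ra$, are the lines $\la v_1,v_0+av_2\ra$ with $a\in\F_{q^2}^*$. So
exactly one $a$ gives $L=\la u_1,u_0+u_2\ra$. In the same way exactly one
$\mu\in\F_{q^2}^*$ gives $N=\la u_2,u_0+\mu u_1\ra$.
\end{proof}

We call $\mu$ the \emph{label} of the pair. We call
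$\delta=(\det u)U^3\in U/U^3$ the \emph{type} of the pair, and also of the
marked flag $(\sigma,L,\tau)$. All values of $(\delta,\mu)$ occur.

\begin{lemma}\label{lem:inv}
\begin{itemize}
\item[\rm(a)] The marked flags of a given type form one $\PSU(3,q)$-orbit, and
so do the opposite pairs of a given type and label.
\item[\rm(b)] The map $v\mapsto Mv^\theta$ changes $(\delta,\mu)$ to
$((\det M)\delta^\theta,\mu^\theta)$.
\item[\rm(c)] Reversing a pair changes $(\delta,\mu)$ to
$(\delta\mu/\bar\mu,\ \bar\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (b) sends $P(u,\mu)$ to $P(Mu^\theta,\mu^\theta)$, which proves (b).
Two frames of the same type can be scaled to have the same determinant, and
then differ by an element of $\SU(3,q)$. With (b), this proves (a). The reverse
of $P(u,\mu)$ is $P(u',\bar\mu)$, where $u'=(u_0,\bar\mu^{-1}u_2,\mu u_1)$.
Since $\det u'=-(\mu/\bar\mu)\det u$ and $-1\in U^3$, (c) follows.
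\end{proof}

\begin{theorem}\label{thm:char}
Let $\PSU(3,q)\le G\le\PGaU(3,q)$, and let $\la\psi^r\ra$, with $r\mid 2e$, be
the group of field automorphisms occurring in $G$.
\begin{itemize}
\item[\rm(a)] If $\PGU(3,q)\le G$, then the $G$-flag graphs of $U_H(q)$ are
exactly the graphs $\Ga_{r,\lambda}(q)$.
\item[\rm(b)] Otherwise $U_H(q)$ has a $G$-flag graph if and only if $G$ is
twisted. Up to isomorphism these graphs are, for $\lambda\in\F_q^*$, the graph
$\Ga_{r,\lambda}(q)$ if $3\nmid k$ and the graph $\tGa_{r,\lambda}(q)$ if
$3\mid k$.
\end{itemize}
No twisted subgroup contains $\PGU(3,q)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:inv} throughout.

(a) The group $\PGU(3,q)$ is transitive on types and fixes labels. So $G$ is
transitive on marked flags, and a $G$-orbit of opposite pairs consists of all
pairs with label in the $\la\psi^r\ra$-orbit of some $\lambda$. It is closed
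under reversal exactly when $\bar\lambda$ is one of these labels.

(b) Here $3\mid q+1$, so $p\equiv-1\pmod3$ and $e$ is odd. Also
$G\cap\PGU(3,q)=\PSU(3,q)$. Hence $G$ is generated by $\PSU(3,q)$ and one map
$g:v\mapsto Mv^{\psi^r}$, and $g^{2e/r}\in\PSU(3,q)$. Put $m=(\det M)U^3$. Then
$g$ acts on the three types by $\delta\mapsto m\delta^{(-1)^r}$. The group $G$
is transitive on marked flags exactly when this is a $3$-cycle, that is, when
$r$ is even and $m\ne1$. In that case $3\mid 2e/r$, because $g^{2e/r}$ fixes
the types. So transitivity holds exactly when $G$ is twisted.

For such $G$, the orbit of a pair with type $\delta$ and label $\lambda$
consists of the pairs with type and label
\[
(\delta m^i,\ \lambda^{p^{ir}}),\qquad i\ge0 .
\]
If $\lambda\in\F_q$, this orbit is closed under reversal. Conversely, if it is
closed under reversal, then $x\mapsto\bar x$ permutes its $k$ labels. As $k$
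divides the odd number $2e/r$, one label is fixed, and so $\lambda\in\F_q$.

If $3\nmid k$, each of the $k$ labels occurs with all three types, and the
graph is $\Ga_{r,\lambda}(q)$. Let $3\mid k$. Applying an element of
$\PGU(3,q)$ to the graph, we may take $\delta=1$. The map $v\mapsto\bar v$
inverts types and fixes our labels, so we may also take $m=\omega U^3$. The
graph is now $\tGa_{r,\lambda}(q)$.

Finally, a twisted subgroup $\la\PSU(3,q),g\ra$ meets $\PGU(3,q)$ in
$\la\PSU(3,q),g^{2e/r}\ra$. This group fixes all three types, since $r$ is even
and $3\mid 2e/r$, and so it is not $\PGU(3,q)$.
\end{proof}

\section{A twisted unitary graph outside the earlier list}\label{sec:new}

Theorem~\ref{thm:char} already shows that (b$'$) cannot be deleted from
Theorem~\ref{thm:main}. In this section, which the reader may skip, we show
that this remains so if one ignores the group and looks only at the abstract
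graph. We use O'Nan's theorem \cite{ONan} that $\Aut(U_H(q))=\PGaU(3,q)$ for
$q>2$. Step 2 is a form of Gelfand's trick.

\begin{theorem}\label{thm:new}
For $\lambda\in\F_8\setminus\F_2$, the graph $\Ga=\tGa_{2,\lambda}(8)$ is not
isomorphic to any graph in parts {\rm(a)}, {\rm(b)} or {\rm(c)} of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Here $k=3$ and each type goes with one label. So $\Ga$ has valency
$8^3-8=504$ and order $64\cdot513$. This excludes (c). A graph in (a) has
valency divisible by $q^3$ and order prime to $q$, which would force $q=2$ and
odd order. A unitary graph has order $q^2(q^3+1)$ and valency $k(q^3-q)$. So
suppose that $\phi:\Ga\to\Delta$ is an isomorphism, where the arcs of $\Delta$
are all the opposite pairs of $U_H(8)$ with one label $\mu\in\F_8^*$. In
$\Delta$ a flag has exactly one neighbour at each point off its line. Let $\BB$
be the partition of the flags by points.

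\smallskip
\emph{Step 1: $\mu\ne1$.} Write $P(u,\nu)=((\sigma,L),(\tau,N))$. The pole of
$L$ is $L^\perp=\la u_0+u_1\ra$. Hence the four lines $\tau\sigma$,
$\tau^\perp$, $\tau L^\perp$, $N$ are $\la u_2,u_0+\xi u_1\ra$ with
$\xi=\infty,0,1,\nu$, and the label is their cross ratio. Only the first line
involves $\sigma$. Therefore, for fixed $L$ and $(\tau,N)$,
\begin{equation}\label{eq:cr}
\text{as $\sigma$ runs over $L\setminus N$, the label is constantly $1$ or
takes no value twice.}
\end{equation}
Suppose $\mu=1$. The lines of an arc of $\Delta$ then meet in the non-absolute
point $\la u_0+u_1+u_2\ra$, so all nine flags on a line have the same
neighbours in $\Delta$. In $\Ga$, flags with the same neighbours have the same
line by \eqref{eq:star}, and there are at most three of them by \eqref{eq:cr}.
This is a contradiction.

\smallskip
\emph{Step 2: $\Aut(\Delta)$ preserves $\BB$.} For $x=(\sigma,L)$ and
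$y=(\tau,N)$, write $x\to y$ if $\tau\in L$ and $\sigma\notin N$. These pairs
correspond to the marked flags $(\tau,N,\sigma)$, so they form one
$\PGU(3,8)$-orbit. Each has a common neighbour in $\Delta$. Indeed, take a
neighbour $z$ of $(\sigma,L)$ and a point $\tau\ne\sigma$ of $L$ off the line
of $z$. By \eqref{eq:cr}, the neighbour $(\tau,N)$ of $z$ has $N\ne L$.

Let $A$ be the adjacency matrix of $\Delta$, let $R$ be the $0$-$1$ matrix of
the relation of having no common neighbour, and put $C=AR-RA$. Then $C$ is
antisymmetric and invariant under $\Aut(\Delta)$, which contains $\PGU(3,8)$
and $\iota:v\mapsto\bar v$. Two flags sharing a point or a line are
interchanged by an element of $\PGU(3,8)$, by transitivity on marked flags.
Two opposite flags are interchanged by an element of $\PGU(3,8)\iota$, by
Lemma~\ref{lem:inv}. So $C(x,y)$ equals a constant $c$ if $x\to y$, equals $-c$
if $y\to x$, and is $0$ otherwise.

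We claim that $c$ is odd. In characteristic $2$ the absolute points fixed by
$\iota$ are those of the line $L_0$ on which the first coordinate vanishes.
Choose $x=(\sigma,L_0)\to y=(\tau,N)$ with $N$ defined over $\F_8$. Then
$\iota$ fixes $x$ and $y$, so modulo $2$ we may restrict the sum
\[
c=\sum_z\big(A(x,z)R(z,y)-R(x,z)A(z,y)\big)
\]
to flags $z$ fixed by $\iota$. These have their points on $L_0$, so none is
adjacent to $x$. Those adjacent to $y$ are its unique neighbours $z_\rho$ at
the points $\rho\in L_0\setminus\{\tau\}$. For $\rho\ne\sigma$ we have
$x\to z_\rho$, so $R(x,z_\rho)=0$. But $R(x,z_\sigma)=1$, since distinct flags
at one point have no common neighbour. This proves the claim.

Thus $\Aut(\Delta)$ preserves the relation $\to$. For distinct flags $y,y'$,
the number of $x$ with $x\to y$ and $x\to y'$ is $62\cdot8$ if $y$ and $y'$
have the same point, and at most $9$ otherwise. So $\Aut(\Delta)$ preserves
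$\BB$.

\smallskip
\emph{Step 3.} Let $G$ be a twisted subgroup for which $\Ga$ is a $G$-flag
graph. By Step 2, $\phi^{-1}(\BB)$ is a $G$-invariant partition into blocks of
size $64$. If $(\sigma,L)$ and $(\tau,N)$ lie in one of these blocks, then
$\tau\in L$, since the stabilizer of $(\sigma,L)$ is transitive on the $504$
points off $L$. Likewise $\sigma\in N$. So the flags of a block pairwise share
a point or a line, and hence all share a point or all share a line. A line has
only nine flags, so $\phi^{-1}(\BB)=\BB$. By \eqref{eq:star}, $\phi$ is now
induced by an automorphism of $U_H(8)$, and so normalizes $\PGU(3,8)$. Hence
$\PGU(3,8)$ preserves $\Ga$. This is false, because it permutes the types
transitively and fixes the labels.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:flag}, $\Ga$ is a $G$-flag graph of a nontrivial linear space
$\DD$. Kantor's theorem \cite[Theorem 1 and Section 2]{Kantor} says that a
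nontrivial linear space $\DD$ with an almost simple, doubly point-transitive
group $G$ of automorphisms is one of the following:
\begin{itemize}
\item[(i)] $\DD=\PG(d-1,q)$ with $d\ge3$, and $\PSL(d,q)\unlhd G\le\PGaL(d,q)$;
\item[(ii)] $\DD=U_H(q)$ with $q>2$, and $\PSU(3,q)\unlhd G\le\PGaU(3,q)$;
\item[(iii)] $\DD$ is the Ree unital, with $q^3+1$ points and lines of size
$q+1$, where $q=3^{2s+1}$, and $G$ lies in $\Aut({}^2G_2(q))$, a group of order
$(2s+1)(q-1)q^3(q^3+1)$;
\item[(iv)] $\DD=\PG(3,2)$ and $G=A_7$.
\end{itemize}
Our arguments for (i) and (iii) are essentially those of
\cite[Theorem 3.6]{Zhou} and \cite{GMPZ}, respectively.

\medskip\noindent
\textbf{Case (i).} In a suitable basis, an opposite pair has
$\sigma=\la e_1\ra$, $\tau=\la e_2\ra$ and $L=\la e_1,e_3\ra$, with
$N=\la e_2,e_3\ra$ if the lines meet and $N=\la e_2,e_4\ra$ if they are skew.
Rescaling $e_1$ gives the basis determinant $1$. So each kind of pair is a
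single orbit of $\PSL(d,q)$, and both kinds are preserved by $G$. This gives
(a).

\medskip\noindent
\textbf{Case (ii).} Theorem~\ref{thm:char} gives (b) or (b$'$).

\medskip\noindent
\textbf{Case (iii).} There are $(q^3+1)q^2(q^3-q)$ marked flags. This exceeds
$|G|$ because $q+1>2s+1$, so no graph arises.

\medskip\noindent
\textbf{Case (iv).} We use the classical model of $\PG(3,2)$ on seven letters
(see \cite{Conwell,Edge}). The $30$ Fano planes on these letters form two
$A_7$-orbits. The points of $\PG(3,2)$ are the $15$ Fano planes in one orbit,
its lines are the $35$ triples of letters, and a Fano plane is incident with
its seven triples.

Two triples of a Fano plane share exactly one letter. A given line meets $18$
others, and a given triple shares exactly one letter with $18$ others. Hence
two lines are skew exactly when their triples share no letter or two letters.
The group $A_7$ is transitive on the ordered pairs of triples of either kind.

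A $3$-cycle fixes no point, since it preserves no Fano plane. A point
stabilizer $\PSL(3,2)$ contains $21$ of the $105$ involutions of $A_7$, which
are all conjugate, so an involution fixes $15\cdot21/105=3$ points. A
nonidentity element of $\GL(4,2)$ fixing three noncollinear points is a
transvection, hence an involution with seven fixed points. Therefore $A_7$, of
order $2520=15\cdot14\cdot12$, is regular on ordered triples of noncollinear
points.

\smallskip
\emph{Lines that meet.} An opposite pair on such lines is determined by
$\sigma$, $\tau$ and the common point, which are noncollinear. So these pairs
form one orbit, and give $\Ga_1=\Ga^+(P;4,2)$, of valency $2\cdot6\cdot2=24$.
Three concurrent lines give a triangle. Any two flags $(\sigma,L)$ and
$(\tau,N)$ have a common neighbour. If $L\ne N$, join a point of $L\setminus N$
other than $\sigma$ to a point of $N\setminus L$ other than $\tau$, and take
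this line with its third point. If $L=N$, take another line through the third
point of $L$, with a point off $L$. So $\Ga_1$ has parameters $(24,2,3)$.

\smallskip
\emph{Triples sharing no letter.} The $3$-cycles on the letters of $L$ and on
those of $N$ generate a group of order $9$ stabilizing both lines. An element
of this group that fixes a point of each line fixes both lines pointwise, and
so is trivial. The group is therefore transitive on the nine pairs of flags on
$L$ and $N$, and we get a single graph $\Ga_3$. It is obtained from the
disjointness graph of the triples by replacing each vertex with three
nonadjacent copies. The disjointness graph has valency $4$, diameter $3$ and no
triangle, so $\Ga_3$ has parameters $(12,3,4)$.

\smallskip
\emph{Triples sharing two letters.} These are the adjacent pairs of the Johnson
graph $J=J(7,3)$. It has valency $12$, and triples with $j$ common letters are
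at distance $3-j$ in it. Let $L=abc$ and $N=abd$, with remaining letters
$x,y,z$. The stabilizer of $L$ and $N$ is
$H=\la(x\,y\,z),(a\,b)(x\,y)\ra\cong S_3$. As $(x\,y\,z)$ fixes no point, $H$
induces the full symmetric group on the points of $L$. The involution
$t=(a\,b)(c\,d)$ interchanges $L$ and $N$ and centralizes $H$. So $H$ has two
orbits on the nine pairs of flags: the three \emph{matched} pairs
$((\sigma,L),(\sigma^t,N))$, and the six others. Being matched is a symmetric
relation. The unmatched pairs thus give a graph $\Ga_2$ of valency $24$, and
the matched pairs a graph $\Ga_4$ of valency $12$. Both project onto $J$, so
both have diameter at least $3$.

The orbit of $(\sigma,abc)$ under the Klein four-group on $a,b,c,d$ is a $K_4$
in $\Ga_4$. The three choices of $\sigma$ give three disjoint copies of $K_4$
on the same four lines. Three flags on different lines and in different copies
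form a triangle of $\Ga_2$. So both graphs have girth $3$.

Any two triples, equal or not, are joined in $J$ by a walk of length $2$ or
$3$. In lifting this walk to $\Ga_2$ from a given flag, we can reach two flags
at the first step and all three at each later step. So $\Ga_2$ has parameters
$(24,3,3)$.

For $\Ga_4$, fix $(\sigma,abc)$ and name $x,y,z$ so that $cdx$ is a triple of
$\sigma$. We multiply permutations from left to right. The walk $abc,aby,abd$
lifts to a path whose last flag has point $\sigma^{(c\,y)(y\,d)}$. This point
is not $\sigma^t$. Otherwise $(c\,y)(y\,d)t=(a\,b)(d\,y)$ would fix $\sigma$,
and both $cdx$ and $cyx$ would be triples of $\sigma$. Applying $H_\sigma$, we
see that all three flags on $abd$ are within distance $2$ of $(\sigma,abc)$.
The same holds for every neighbour of $abc$ in $J$. One more step reaches every
flag whose triple shares at least one letter with $abc$. On a triple disjoint
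from $abc$, some flag is reached by lifting a path of length $3$, and then all
three are at distance $3$ by the transitivity on nine pairs proved above. So
$\Ga_4$ has parameters $(12,3,3)$.

The arcs of $\Ga_1,\dots,\Ga_4$ exhaust the opposite pairs, and each graph has
$35\cdot3=105$ vertices. This gives (c) and completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{CFZ} Y.~Q.~Chen, T.~Fang and S.~Zhou, Affine flag graphs and
classification of a family of symmetric graphs with complete quotients,
arXiv:1908.01273.

\bibitem{Conwell} G.~M.~Conwell, The 3-space $PG(3,2)$ and its group,
\emph{Ann. of Math.} (2) \textbf{11} (1910), 60--76.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer,
New York, 1996.

\bibitem{Edge} W.~L.~Edge, The geometry of the linear fractional group
$LF(4,2)$, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 317--342.

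\bibitem{FFXZ} T.~Fang, X.~G.~Fang, B.~Xia and S.~Zhou, A family of symmetric
graphs with complete quotients, \emph{Electron. J. Combin.} \textbf{23}(2)
(2016), P2.27.

\bibitem{FZZ} T.~Fang, Sanming Zhou and Shenglin Zhou, A family of symmetric
graphs in relation to 2-point-transitive linear spaces, arXiv:2403.01324.

\bibitem{GP} A.~Gardiner and C.~E.~Praeger, Symmetric graphs with complete
quotients, \emph{Australas. J. Combin.} \textbf{71} (2018), 403--426.

\bibitem{GPZ} A.~Gardiner, C.~E.~Praeger and S.~Zhou, Cross ratio graphs,
\emph{J. London Math. Soc.} (2) \textbf{64} (2001), 257--272.

\bibitem{GMPZ} M.~Giulietti, S.~Marcugini, F.~Pambianco and S.~Zhou, Unitary
graphs and classification of a family of symmetric graphs with complete
quotients, \emph{J. Algebraic Combin.} \textbf{38} (2013), 745--765;
arXiv:1503.06923.

\bibitem{Kantor} W.~M.~Kantor, Homogeneous designs and geometric lattices,
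\emph{J. Combin. Theory Ser. A} \textbf{38} (1985), 66--74.

\bibitem{ONan} M.~E.~O'Nan, Automorphisms of unitary block designs,
\emph{J. Algebra} \textbf{20} (1972), 495--511.

\bibitem{Zhou} S.~Zhou, Constructing a class of symmetric graphs,
\emph{European J. Combin.} \textbf{23} (2002), 741--760.

\end{thebibliography}

\end{document}
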